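\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\G{\Gamma}
\def\ra{\rightarrow}
\def\lan{\langle}
\def\ran{\rangle}
\def\ep{\varepsilon}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\title{Lusternik--Schnirelmann category of the non-simply connected quotients of $SU(n)$ via Cartan polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwase, Mimura and Nishimoto proved that $\cat PU(n)\leq 3(n-1)$, with equality for prime powers, and suggested that the bound may be best possible. We show that it is not, even up to an additive constant, and we compute the category of $SU(n)/\Z_p$ for infinitely many $n$ which are not prime powers.
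\end{abstract}

\section{Introduction}

Let $X$ be a path-connected space. A subset of $X$ is called \textit{categorical} if its inclusion is null-homotopic. The \textit{Lusternik--Schnirelmann category} $\cat X$ is the least $r$ such that $X$ is covered by $r+1$ categorical open sets. A smooth function on a closed manifold $X$ has more than $\cat X$ critical points (see \cite{CLOT}).

To compute the category of familiar manifolds, and of Lie groups in particular, is the first problem of Ganea's list \cite{Ga}. Singhof \cite{Si} proved $\cat SU(n)=n-1$, and a number of groups of low rank have been treated one at a time (see \cite{Sch}, \cite{FGST}, \cite{IMN}, \cite{IK}, \cite{IKM}).

Let $\G\neq\{1\}$ be a subgroup of the center $\Z_n$ of $SU(n)$. Iwase, Mimura and Nishimoto \cite{IMN} proved
\begin{equation}\label{imn}
\cat\big(SU(n)/\G\big)\leq 3(n-1),
\end{equation}
and showed that equality holds when $n$ is a prime power. For this reason they suggested that (\ref{imn}) might be best possible. The resulting question is whether $\cat PU(n)=3(n-1)$ for every $n$. As far as we know, when $n$ is not a prime power (\ref{imn}) has not been improved for any $\G\neq\{1\}$, and no exact value has been found.

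We answer the question in the negative. Write $a\bmod b$ for the least non-negative residue, and put
\begin{equation}\label{delta}
\delta(n,\G)=\min\big\{(n-1)\bmod(p-1):\ p\mbox{ is a prime dividing }|\G|\big\}.
\end{equation}
We prove that
$$\cat\big(SU(n)/\G\big)\leq 3(n-1)-\delta(n,\G).$$
For example, $\cat PU(35)\leq 100<102$. The difference $3(n-1)-\cat PU(n)$ exceeds any given constant on a set of positive lower density, and exceeds $0.7\sqrt n$ for infinitely many $n$. For an odd prime $p$ we also obtain the exact values
$$\cat\big(SU(2p)/\Z_p\big)=6p-5,\qquad \cat\big(SU(mp)/\Z_p\big)=mp+4p-4\quad(m\geq 3,\ m(m+1)\leq 2p).$$
We do not determine $\cat PU(n)$ for any new $n$; see Remark 7.2.

We use the same polyhedron as in Yang's treatment \cite{Y} of the cut locus of a non-simply connected symmetric space. He identifies the deck transformations with vertices of the \textit{Cartan polyhedron} of the universal cover, and then works inside that polyhedron. For $SU(n)$ every vertex is central. Hence the star of every vertex gives a categorical set, and a map which misses one face can be pushed onto the opposite face. The stars were used for simply connected groups by Hunziker and Sepanski \cite{HS}. What we need in addition is that faces spanned by a few consecutive vertices give subsets of $SU(n)$ of small dimension.

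Section 2 collects the properties of these faces. In Section 3 we turn them into a criterion for lowering (\ref{imn}), in terms of equivariant maps from $SU(n)$ to a sphere. In Section 4 we verify the criterion by means of power maps and obtain Theorems 4.1 and 4.2, the main upper bounds.

Sections 5--7 deal with exact values. Section 5 gives a lower bound for $SU(mp)/\Z_p$. It uses a Steenrod operation, in the spirit of Schweitzer \cite{Sch} and of the module weight of Iwase and Kono \cite{IK}. In Section 6 we construct an equivariant map to $S^{4p-1}$. There we use the idea behind the mod $p$ decomposition of $SU(n)$ \cite{MNT}, and Euler classes as in the work of Stolz \cite{St} and Meyer \cite{Me}. The results are combined in Section 7 and listed in Table 7.1.

\section{Some results about the faces of the Cartan polyhedron}

Throughout the paper $n\geq 3$, $G=SU(n)$, $\G\neq\{1\}$ is a group of scalar matrices in $G$, and $X=G/\G$. In suitable coordinates the Cartan polyhedron of $G$ is the simplex
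$$\triangle=\{\theta\in\R^n:1\geq\theta_1\geq\cdots\geq\theta_n=0\}.$$
Its vertices are $e_j=(1,\cdots,1,0,\cdots,0)$, with $j$ ones, $0\leq j\leq n-1$. Let $\beta_0,\cdots,\beta_{n-1}$ be the barycentric coordinates. Put $|\theta|=\sum\theta_a$ and
$$\Exp\theta=e^{-2\pi\sqrt{-1}|\theta|/n}\diag\big(e^{2\pi\sqrt{-1}\theta_1},\cdots,e^{2\pi\sqrt{-1}\theta_n}\big).$$
Every $x\in G$ is conjugate to $\Exp\theta(x)$ for a unique $\theta(x)\in\triangle$, which depends continuously on $x$. The points $\Exp e_j$ form the center of $G$ (cf.\ \cite{Y}, Propositions 3.1 and 5.1).

\begin{Lem}
Let $O\subset\triangle$ be open, and let $\rho_t:O\ra\triangle$ be a homotopy of the inclusion such that $\rho_t(\theta)$ stays in the smallest closed face containing $\theta$. Then $g(\Exp\theta)g^{-1}\mapsto g(\Exp\rho_t(\theta))g^{-1}$ is a homotopy of the inclusion of $\{x:\theta(x)\in O\}$ in $G$.
\end{Lem}

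Proof. The map $(g,\theta)\mapsto g(\Exp\theta)g^{-1}$ is a quotient map $G\times\triangle\ra G$. The centralizer of $\Exp\theta$ is constant on each open face and increases on its boundary. So the formula is well defined and continuous. $\Box$
\medskip

DENOTATION 2.1. For $0\leq j\leq n-1$, let $F_j$ be the set of $x\in G$ such that $\theta(x)$ lies in the face spanned by $e_0,\cdots,e_j$. Let $F_j^*$ be the corresponding set for the face spanned by $e_{n-1-j},\cdots,e_{n-1}$. Put $F_j=\emptyset$ for $j<0$ and $F_j=G$ for $j\geq n$. Finally, put
$$M_j=\{w\in U(n):\rank(w-1)\leq j\},\qquad u(x)=e^{2\pi\sqrt{-1}|\theta(x)|/n}x.$$
The map $u:G\ra U(n)$ is homotopic to the inclusion.
\medskip

The $M_j$ form the classical rank filtration of $U(n)$ (\cite{SE} Ch.\ IV, \cite{Mi}). The $F_j$ are a conjugation-invariant version of the filtration of $SU(n)$ used in \cite{IMN}.

\begin{Lem}
For $0\leq j\leq n-1$ and $a,b\geq 0$:

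(a) $F_j-F_{j-1}$ is categorical in $G$;

(b) $F_j^*$ is a finite union of submanifolds of dimension at most $j(2n-j)$, and $u(F_j^*)\subset M_j$;

(c) the pair $(G,F_j)$ is $j$-connected;

(d) $F_aF_b\subset F_{a+b}$.
\end{Lem}

Proof. (a) On $F_j-F_{j-1}$ we have $\beta_j>0$. Contract $\{\beta_j>0\}$ linearly to $e_j$. By Lemma 2.1 this contracts $F_j-F_{j-1}$ to the central element $\Exp e_j$.

(b) If $x\in F_j^*$, then $\theta_1=\cdots=\theta_{n-1-j}=1$ and $\theta_n=0$, so $u(x)\in M_j$. The part of $G$ over an open face is the product of that face and a conjugacy class. The largest such part of $F_j^*$ has eigenvalue multiplicities $(n-j,1,\cdots,1)$, and its dimension is $n^2-(n-j)^2$.

(c) We may assume $j\leq n-2$. The faces which define $F_j$ and $F^*_{n-2-j}$ are opposite. By Lemma 2.1, $G-F^*_{n-2-j}$ deformation retracts onto $F_j$. By (b), $F^*_{n-2-j}$ has codimension $(j+2)^2-1>j$, and general position gives (c).

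(d) For $w\in U(n)$ write the eigenvalues as $e^{2\pi\sqrt{-1}t_i}$ with $0\leq t_i<1$, and put $\lambda(w)=\sum t_i$. Then $\lambda(w)+\lambda(w^{-1})=\rank(w-1)$. We claim that, for $j\leq n-1$,
\begin{equation}\label{Fj}
F_j=\big\{e^{-2\pi\sqrt{-1}\tau/n}w:\ \det w=e^{2\pi\sqrt{-1}\tau},\ \lambda(w)\leq\tau\leq j-\lambda(w^{-1})\big\}.
\end{equation}
Given $x\in F_j$, take $w=u(x)$ and $\tau=|\theta(x)|$. Conversely, on the right side $c=\tau-\lambda(w)$ is an integer between $0$ and $j-\rank(w-1)$. Replace $c$ of the vanishing $t_i$ by $1$ and reorder. This gives $\theta\in\triangle$ with $|\theta|=\tau$ and at most $j$ nonzero entries, which proves (\ref{Fj}).

By (\ref{Fj}) it suffices to show $\lambda(ww')\leq\lambda(w)+\lambda(w')$. Write $w'=e^{2\pi\sqrt{-1}H}$ with $H\geq 0$ of trace $\lambda(w')$. Along the path $we^{2\pi\sqrt{-1}tH}$ the eigenvalues and unit eigenvectors $\xi_i$ can be chosen analytically, and the $t_i$ continue as functions with derivative $\lan H\xi_i,\xi_i\ran\geq 0$. At $t=1$ they are non-negative and their sum is $\lambda(w)+\lambda(w')$. Reducing them modulo $1$ does not increase the sum. $\Box$

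\section{Some properties of $S\times_\G G$}

Let $S$ be the unit sphere of $\C^k$, of dimension $N=2k-1$, with $\G$ acting by scalars. Let $L=S/\G$ have its usual structure with one cell in each dimension. Denote its skeleta by $L^{(i)}$ and their preimages by $S^{(i)}$. The manifold
$$Y=S\times_\G G=(S\times G)/\G$$
is a principal $G$-bundle over $L$, and a linear sphere bundle $\pi:Y\ra X$. The sections of $\pi$ are the $\G$-maps $G\ra S$.

The first lemma is a form of the construction in \cite{IMN}.

\begin{Lem}
$Y$ is $G$-homotopy equivalent to a finite free $G$-complex $Y'$ with closed subspaces $Y_0\subset Y_1\subset\cdots$ having the following properties. Here $P_c$ is the union of the $G$-cells $D^i\times G$ with $i\leq c$.

(a) $Y_rF_a\subset Y_{r+a}$ and $P_c\subset Y_{c+n-1}$.

(b) $(Y',P_c)$ is $c$-connected, and $(Y',Y_r\cup P_c)$ is $r$-connected for every $c\geq -1$.

(c) $Y_r$ is covered by $r+1$ categorical open subsets of $Y'$.
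\end{Lem}

Proof. $Y$ is a free $G$-complex, and changing attaching maps by homotopies does not change the $G$-homotopy type. We rebuild it by induction on the cells. At each stage $Y_r$ is the union of the images of the sets $D^i\times F_{r-i}$. We require $D^i\times G$ to be attached by $(z,x)\mapsto\alpha(z)x$ with $\alpha(\partial D^i)\subset Y_{i-1}$.

If this holds for the cells attached so far, then Lemma 2.2(d) gives (a). The complex is obtained from $Y_r\cup P_c$ by attaching the pairs $(D^i,\partial D^i)\times(G,F_{r-i})$ with $i>c$. These are $r$-connected by Lemma 2.2(c), so (b) holds. Hence the next attaching map can be deformed as required.

The boundary of $(D^i,\partial D^i)\times(F_{r-i},F_{r-i-1})$ is mapped into $Y_{r-1}$. So $Y_r-Y_{r-1}$ is the topological sum of the sets $\mathrm{int}\,D^i\times(F_{r-i}-F_{r-i-1})$, and it is categorical in $Y'$ by Lemma 2.2(a). It is locally closed and $Y'$ is a compact ANR, so it has a categorical open neighborhood. This proves (c). $\Box$

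\begin{Pro}
Let $0\leq j<N$ and $4j\leq n$. Let $f:G\ra S$ and $\sigma:S^{(j)}\ra G$ be $\G$-maps. Put
$$Z=\bigcup_{i=0}^jS^{(i)}\times F^*_{j-i},$$
with $\G$ acting on the first factor. If the maps $(s,x)\mapsto s$ and $(s,x)\mapsto f(\sigma(s)x)$ from $Z$ to $S$ are $\G$-homotopic, then $\cat X\leq N+n-2-j$.
\end{Pro}

Proof. Choose a smooth triangulation of $L$. Pulling back $\sigma$ by a cellular approximation of the identity, we may suppose that the $L^{(i)}$ are the skeleta of this triangulation. On the barycentric subdivision, let $T_i$ be the piecewise linear function which is $1$ at the barycenters of simplices of dimension at least $i$, and $0$ at the other barycenters. Then $L^{(i-1)}=\{T_i=0\}$, and $\{T_i=1\}$ has dimension $N-i$.

The open set $W=\{T_{j+1}<1\}$ deformation retracts onto $L^{(j)}$. So we may extend $\sigma$ over it, and make it smooth by a homotopy. We obtain a section $\bar\sigma[s]=[s,\sigma(s)]$ of $Y\ra L$ over $W$, and we identify $Z/\G$ with
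$$\bar Z=\bigcup_{i=0}^j\bar\sigma(L^{(i)})F^*_{j-i}\subset Y.$$

STEP 1. \textit{There is a map $q:X\ra Y-\bar Z$ with $\pi q\simeq\mathrm{id}$.}

By Lemma 2.2(b), $\bar Z$ is a finite union of submanifolds of dimension at most $j(2n-j)$. This is less than $\frac12\dim X$, because $4j\leq n$. Hence a generic small perturbation of $\pi$ is injective on $\bar Z$. Since $\pi$ is a submersion, such a perturbation has the form $\pi\phi$, where $\phi$ is a diffeomorphism isotopic to the identity.

Thus $\phi(\bar Z)$ is the image of a section of $\pi$ over the compact set $\pi\phi(\bar Z)$. By the hypothesis, this section is homotopic through sections to the one given by $f$. By homotopy extension it extends to a section over $X$. The antipodal section misses $\phi(\bar Z)$, and we let $q$ be its composite with $\phi^{-1}$.

STEP 2. \textit{Pushing $q$ onto the opposite faces.}

Write a point over $b\in W$ as $\bar\sigma(b)x$, and put $R_c=(\beta_0+\cdots+\beta_{n-1-c})(\theta(x))$. For $c\geq 1$, $R_c=0$ means $x\in F^*_{c-1}$. So at each point outside $\bar Z$, either $T_{j+1}>0$, or there is an $i\leq j$ with $T_i>0$ and $R_{j+1-i}>0$. By compactness there is $\ep\in(0,1/2)$ such that the same holds on $q(X)$ with $>0$ replaced by $>\ep$. Put
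$$V_i=\{T_i\geq\ep\},\qquad W'=\{T_{j+1}\leq\ep\}.$$

Choose a continuous function $\chi\geq 0$ with $\chi(0)=1$ which vanishes on $[\ep,\infty)$. Map $\triangle$ to itself by replacing $\beta_a$ with $\beta_a\chi(\beta_0+\cdots+\beta_{a-1})$ and normalizing the sum. Lemma 2.1 applies to the linear homotopy from the identity to this map. It moves every $x$ with $R_c\geq\ep$ into $F_{n-1-c}$. Apply it to the coordinate $x$, fully over $W'$ and damped so as to be stationary where $T_{j+1}\geq 2\ep$. After this homotopy
\begin{equation}\label{image}
q(X)\subset Y|_{V_{j+1}}\cup\bigcup_{i=0}^j\bar\sigma(V_i\cap W')F_{n-2-j+i}.
\end{equation}

STEP 3. \textit{Comparison with $Y'$.}

Let $\Theta:Y\ra Y'$ be a $G$-homotopy equivalence, and put $c=N-j-1$. The $G$-maps $Y\ra Y'$ are the sections of a bundle over $L$ with fiber $Y'$. The set $V_{j+1}$ deformation retracts onto a complex of dimension $c$. So by Lemma 3.1(b) we may assume $\Theta(Y|_{V_{j+1}})\subset P_c$.

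The set $V_i$ is obtained from $V_{i+1}$ by attaching, for each $i$-simplex, a handle $D^i\times D^{N-i}$ along $D^i\times\partial D^{N-i}$. The radial coordinates of the two discs are $1-T_i$ and $T_{i+1}$. For $i\leq j$ these handles lie in $W'$. Using Lemma 3.1(b) for $i=j,j-1,\cdots,0$ in turn, deform $\Theta\bar\sigma|_{W'}$ relative to $V_{j+1}\cap W'$ until
$$\Theta\bar\sigma(V_i\cap W')\subset Y_{N-i}\cup P_c\qquad(0\leq i\leq j).$$
This determines a $G$-homotopy of $\Theta$ which is stationary over $V_{j+1}$.

Now (\ref{image}) and Lemma 3.1(a) give $\Theta q(X)\subset Y_{N+n-2-j}$. The identity of $X$ therefore factors, up to homotopy, through the inclusion $Y_{N+n-2-j}\subset Y'$. Lemma 3.1(c) finishes the proof. $\Box$
\medskip

REMARK 3.1. For $j=0$ the hypothesis on the two maps always holds. Taking $f$ to be the first column of a matrix, so that $N=2n-1$, we recover (\ref{imn}).

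\section{An upper bound for the category of $SU(n)/\G$}

For an integer $a\geq 1$ let $h_a:S\ra S$ multiply the argument of every coordinate by $a$. It has degree $a^k$, and it is \textit{$a$-equivariant}, meaning that $h_a(\zeta s)=\zeta^ah_a(s)$ for $\zeta\in\G$. If $a$ is prime to $|\G|$, the induced map of $L$ is cellular and has degree $a^{\lceil i/2\rceil}$ on the $i$-cell.

In the next two lemmas we assume $1\leq j<N$, and $j\leq p-2$ for every prime $p$ dividing $|\G|$. We fix an integer $\kappa>1$ which is a primitive root modulo each of these primes.

\begin{Lem}
There is a $\G$-map $\sigma:S^{(j)}\ra G$ such that $\sigma(h_\kappa(s))$ and $\sigma(s)^\kappa$ are homotopic as $\kappa$-equivariant maps.
\end{Lem}

Proof. Let $j'$ be the even one of $j$ and $j+1$. For $i<2n$ the group $\pi_i(G)$ is $\Z$ if $i\geq 3$ is odd, and is $0$ otherwise. So the obstructions to a section of $Y\ra L$ over $L^{(j')}$ lie in $H^{2i}(L;\Z)\cong\Z/|\G|$, $2\leq i\leq j'/2$. The obstruction in degree $2i$, multiplied by $\pm(i-1)!$, is the Chern class $c_i$ \cite{Ke}. The associated vector bundle is a sum of $n$ copies of a line bundle, so $c_i$ is a multiple of $\binom ni$. Since $i!$ is prime to $|\G|$ and $|\G|$ divides $n$, the obstructions vanish. This gives $\sigma$ on $S^{(j')}$.

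The map $\sigma(h_\kappa(s))^{-1}\sigma(s)^\kappa$ descends to $L^{(j')}$. There it is null-homotopic, because $L^{(j')}$ has no integral cohomology in odd degrees. $\Box$
\medskip

DENOTATION 4.1. Put $K=\bigcup_{i=0}^jS^{(i)}\times M_{j-i}$, with $\G$ acting on the first factor, and $\bar K=K/\G$. Define $\pr:K\ra S$ and $\mu:K\ra U(n)$ by $\pr(s,w)=s$ and $\mu(s,w)=\sigma(s)w$.

\begin{Lem}
There is a $\kappa$-equivariant map $\Phi:K\ra K$ such that $\pr\circ\Phi=h_\kappa\circ\pr$, and $\mu\circ\Phi$ is $\kappa$-equivariantly homotopic to the pointwise power $\mu^\kappa$. For $a>0$ and any abelian group $\Pi$,
\begin{equation}\label{poly}
\prod_{b=1}^j(\Phi^*-\kappa^b)^{j+1}=0\qquad\mbox{on }H^a(\bar K;\Pi).
\end{equation}
\end{Lem}

Proof. Choose $\kappa$ disjoint open arcs in $S^1-\{1\}$. For $0\leq b<\kappa$ let $\varphi_b:S^1\ra S^1$ have degree one and be equal to $1$ outside the $b$-th arc. By functional calculus $\varphi_b$ defines a self-map of $U(n)$ homotopic to the identity, and
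$$\sum_b\rank(\varphi_b(w)-1)\leq\rank(w-1).$$
Put
$$\Phi(s,w)=\Big(h_\kappa(s),\ \prod_b\sigma(s)^{-b}\varphi_b(w)\sigma(s)^b\Big),$$
where $b$ decreases from left to right. Then $\Phi$ preserves each $S^{(i)}\times M_{j-i}$. It is $\kappa$-equivariant because $\G$ is central. The identity $(\sigma w)^\kappa=\sigma^\kappa\prod_b\sigma^{-b}w\sigma^b$ and Lemma 4.1 give $\mu\Phi\simeq\mu^\kappa$.

Filter $\bar K$ by the skeleta of $L$. There are $j+1$ stages, with relative homology $H_i(L^{(i)},L^{(i-1)})\otimes H_*(M_{j-i})$. On this group $\Phi$ acts as $\kappa^{\lceil i/2\rceil}\otimes\varphi_*$, where $\varphi$ is the second component of $\Phi$ at a fixed $s$. In $U(n)$ the map $\varphi$ is homotopic to the $\kappa$-th power map.

The Pontryagin ring $H_*(U(n);\Z)$ is exterior on primitive generators, and $H_*(M_{j-i};\Z)$ is the summand spanned by the products of at most $j-i$ of them (\cite{SE} Ch.\ IV). The power map multiplies a product of $c$ generators by $\kappa^c$. So each relative homology group is free, and $\Phi$ acts on it diagonally with eigenvalues $\kappa^{\lceil i/2\rceil+c}$, $0\leq c\leq j-i$. In positive degrees the exponent lies between $1$ and $j$. This gives (\ref{poly}). $\Box$

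\begin{Thm}
Suppose that there is a $\G$-map $SU(n)\ra S^{2k-1}$. Let $j\geq 0$ satisfy $4j\leq n$, and $j\leq(k-1)\bmod(p-1)$ for every prime $p$ dividing $|\G|$. Then
$$\cat\big(SU(n)/\G\big)\leq n+2k-3-j.$$
\end{Thm}

Proof. By Remark 3.1 we may assume $j\geq 1$. Then $j<k$, and the two lemmas apply. The retraction $w\mapsto w\diag(\det w^{-1},1,\cdots,1)$ of $U(n)$ onto $G$ is equivariant, so $\G$-maps $f:U(n)\ra S$ exist. We shall find one for which $f\mu$ is $\G$-homotopic to $\pr$. This is enough. Indeed $\mathrm{id}\times u$ maps $Z$ into $K$ by Lemma 2.2(b), and $u$ is homotopic to the inclusion, so Proposition 3.1 then applies to $f|_G$.

We use induction over the skeleta of the finite complex $\bar K$. Over the $0$-skeleton any $f$ will do. Suppose that some $f$ works over the $(a-1)$-skeleton, $a\geq 1$. Consider all $\G$-maps $F:K\ra S$ which agree with $\pr$ over that skeleton and are $\G$-homotopic to $f\mu$ for some $f$. Their difference classes with $\pr$ form a non-empty set
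$$\mathcal D\subset H=H^a(\bar K;\pi_a(S)).$$
The coefficients are constant, since $S$ is simply connected and $\G$ acts by maps homotopic to the identity. We have to show $0\in\mathcal D$.

Let $\mathcal D'$ be the image of $\mathcal D$ in $H[1/2]$. An odd-dimensional sphere becomes an H-space when $2$ is inverted, so a self-map of $S$ acts on $\pi_a(S)[1/2]$ through its degree. Also, any two $\G$-maps $S^{(j)}\ra S$ are $\G$-homotopic, as $j<N$. Hence $\mathcal D'$ is closed under the following operations.

(i) $d\mapsto c^kd$, for any positive $c\equiv 1\pmod{|\G|}$. Replace $f$ by $h_cf$.

(ii) $d\mapsto Ad=\kappa'^k\Phi^*d$, where $\kappa'>0$ and $\kappa\kappa'\equiv 1\pmod{|\G|}$. Replace $f$ by the $\G$-map $f'(w)=h_{\kappa'}(f(w^\kappa))$. By Lemma 4.2, $f'\mu\simeq h_{\kappa'}F\Phi$, while $h_{\kappa'}\circ\pr\circ\Phi\simeq\pr$. Now use a cellular approximation of $\Phi$.

(iii) $(d,d')\mapsto 2d-d'$. The map $(s,s')\mapsto 2\,\mathrm{Re}\lan s,s'\ran s-s'$ from $S\times S$ to $S$ is equivariant, has bidegree $(2,-1)$, and sends $(s,s)$ to $s$. Apply it to a pair of maps $f,f'$.

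Let $\Lambda$ be the subgroup generated by the differences of elements of $\mathcal D'$. Two applications of (iii) give a translation, so $\mathcal D'+2\Lambda\subset\mathcal D'$. Fix $d\in\mathcal D'$. By (ii), $A^id\equiv d\pmod\Lambda$ for all $i\geq 0$. Then (\ref{poly}) yields $Qd\in\Lambda$, where
$$Q=\prod_{b=1}^j(1-\kappa'^k\kappa^b)^{j+1}.$$
For a prime $p$ dividing $|\G|$ and $1\leq b\leq j$, the hypothesis says that $b\not\equiv k\pmod{p-1}$. As $\kappa$ is a primitive root, $Q$ is prime to $|\G|$.

Choose a positive $c\equiv 1\pmod{|\G|}$ divisible by $2Q$. By (i), $c^kd$ lies in $\mathcal D'\cap 2\Lambda$, so $0\in\mathcal D'$. Thus $\mathcal D$ contains an element of $2$-power order. An iterate of $h_c$ kills it, because the telescope of $h_c$ is the sphere with $c$ inverted. Hence $0\in\mathcal D$. $\Box$

\begin{Thm}
With $\delta=\delta(n,\G)$ as in (\ref{delta}),
$$\cat\big(SU(n)/\G\big)\leq 3(n-1)-\delta.$$
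If $n$ is even and $|\G|$ is odd, then $\delta\geq 1$ and $\cat\big(SU(n)/\G\big)\leq 3(n-1)-\delta-1$.
\end{Thm}

Proof. Let $p$ be a prime dividing $|\G|$, and write $n=mp$. Then $n-1\equiv m-1\pmod{p-1}$, so $\delta\leq m-1$ and $\delta\leq p-2$. Hence $n\geq(\delta+1)(\delta+2)\geq 4\delta$. Apply Theorem 4.1 to the first column, with $k=n$ and $j=\delta$.

If $n$ is even and $|\G|$ is odd, then $\delta$ is odd. Fix a skew-symmetric unitary matrix $\Omega$. The first column of $x\Omega x^T$ is a unit vector whose first entry is zero. This defines a $2$-equivariant map $G\ra S^{2n-3}$. Compose it with $h_{(|\G|+1)/2}$, and apply Theorem 4.1 with $k=n-1$ and $j=\delta-1$. $\Box$

\section{Some computation in cohomology and a lower bound}

In this section and the next, $p$ is an odd prime, $n=mp$ with $2\leq m<p$, and $\G=\Z_p$. Cohomology has coefficients in $\F_p$ unless others are indicated. Write $H^*(B\G)=\Lambda(t)\otimes\F_p[y]$, with $t,y$ of degrees $1,2$.

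We identify $X$ with $S^\infty\times_\G G$, the homotopy fiber of $\nu:B\G\ra BG$. The total Chern class pulls back under $\nu$ to $(1+y)^n=(1+y^p)^m$. In particular $\nu^*c_p=my^p$, so $y^p=0$ on $X$. The ideal $I=\ker\nu^*$ is generated by classes $c_i'$, $2\leq i\leq n$, $i\neq p$, where $c_i'=c_i$ if $p\nmid i$, and $c_i'$ is $c_i$ minus a multiple of $c_p^{i/p}$ otherwise.

Using the mapping cylinder, a class $c\in\tilde H^*(BG)$ pulls back to a relative class $\bar c\in H^*(B\G,X)$. Choose $x_i\in H^{2i-1}(X)$ with $\partial x_i=\overline{c_i'}$, where $\partial$ is the coboundary. In the Serre spectral sequence of $G\ra X\ra B\G$, the generator of degree $2p-1$ transgresses to $my^p$, and the other generators extend to the $x_i$. So (cf.\ \cite{BB})
\begin{equation}\label{coh}
H^*(X)=\Lambda(t)\otimes\F_p[y]/(y^p)\otimes\Lambda(x_i:2\leq i\leq n,\ i\neq p).
\end{equation}
From now on in this section, $S=S^{4p-3}$, $L=S/\G$ and $Y=S\times_\G G$. Let $D$ be a closed disc in the open top cell of $L$.

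\begin{Lem}
(a) $P^1x_i=(i-1)x_{i+p-1}$, where $x_l=0$ for $l>n$.

(b) There is a class $v\in H^{4p-3}(Y)$ such that
\begin{equation}\label{Pv}
P^1v=-y^{p-1}v-y^{p-1}x_{2p-1},
\end{equation}
and $ty^{p-1}v$ comes from $H^{6p-4}(Y,Y|_{L-D})\cong H^{4p-3}(L,L-D)\otimes H^{2p-1}(G)$.
\end{Lem}

Proof. Since $y^p=0$ on $X$ and on $Y$, the coboundaries of the pairs $(B\G,X)$ and $(L,Y)$ are injective in degrees at least $2p$. A decomposable element of $I$ is a sum of products $c_i'c$ with $c$ of positive degree. For these, $\overline{c_i'c}=\partial(x_i\,\nu^*c)=0$, because $\nu^*c$ vanishes on $X$.

We have $P^1c_i\equiv(i-1)c_{i+p-1}$ modulo decomposables. The classes $P^1c_i'$ lie in $I$, which proves (a). The class $P^1c_p$ also lies in $I$, because $P^1y^p=0$. So $P^1\bar c_p=-\partial x_{2p-1}$.

Since $H^{4p-2}(L)=0$, there is a $v$ with $\partial v=y^{p-1}\bar c_p$ in $H^*(L,Y)$. Applying $P^1$ gives (\ref{Pv}).

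Finally, $\partial(ty^{p-1}v)=\pm ty^{2p-2}\bar c_p$, and $ty^{2p-2}$ comes from a class $\iota\in H^{4p-3}(L,L-D)$. The product $\iota\bar c_p$ is a class relative to both $Y$ and $L-D$. As $H^{6p-3}(L,L-D)=0$, it is the coboundary of an element of $H^{6p-4}(Y,Y|_{L-D})$. By the injectivity of $\partial$, this element maps to $\pm ty^{p-1}v$. $\Box$

\begin{Thm}
For $2\leq m<p$ we have $\cat\big(SU(mp)/\Z_p\big)\geq mp+4p-5$. If $m\geq 3$, then $\cat\big(SU(mp)/\Z_p\big)\geq mp+4p-4$.
\end{Thm}

Proof. Suppose $X=A\cup B$, where $A$ is a union of $4p-2$ categorical open sets and $B$ is a union of $b$ of them. We must show that $b=n-3$ is impossible, and that $b=n-2$ is impossible if $m\geq 3$. Since $X$ is parallelizable, its top cell splits off stably. So it suffices to show that a nonzero class of top degree lies in the image of $P^1$.

\textit{Classes on $A$.} The covering $G\ra X$ is trivial over each categorical set. A partition of unity therefore gives a $\G$-map from the preimage of $A$ to the join of $4p-2$ copies of $\G$. Compose it with a cellular $\G$-map from the join to $S$. We obtain a lift $A\ra Y$ of the inclusion, and we pull back $v$ to $A$.

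The join of the first $4p-3$ copies goes into $S^{(4p-4)}$. So the points of $A$ which lie over the open top cell of $L$ belong to the last categorical set. On the set of these points, the $G$-coordinate is a lift of a null-homotopic map to $X$, and so it is zero on $H^{2p-1}(G)$. By Lemma 5.1(b) and excision,
\begin{equation}\label{zero}
ty^{p-1}v=0\qquad\mbox{in }H^*(A).
\end{equation}

\textit{Classes relative to $B$.} A null-homotopy of an inclusion $O\subset X$ gives a section $\tilde H^*(X)\ra H^*(X,O)$ which commutes with $P^1$. Multiplying $b$ such sections, we associate a class $[\omega]\in H^*(X,B)$ with each tensor $\omega\in\tilde H^*(X)^{\otimes b}$. For $z\in H^*(A)$, let $\lan z,\omega\ran$ be the image of $z\cdot[\omega]$ under
$$H^*(A,A\cap B)\cong H^*(X,B)\ra H^*(X).$$
Then $P^1\lan z,\omega\ran=\lan P^1z,\omega\ran+\lan z,P^1\omega\ran$, where $P^1$ acts on tensors as a derivation. If $z$ is restricted from $X$, then $\lan z,\omega\ran=z\,\bar\omega$, where $\bar\omega$ is the image of $\omega$ under cup product.

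\textit{The tensors.} Divide the $x_i$ into maximal chains $x_i,x_{i+p-1},\cdots$ in which each member is a nonzero multiple of $P^1$ of the preceding one. By Lemma 5.1(a), a chain with $p$ members would begin at a multiple of $p$. This would force $n\geq p+(p-1)^2$, contrary to $m<p$. So every chain has fewer than $p$ members. One of the chains is $x_{2p-1},x_{3p-2},\cdots,x_{1+m(p-1)}$.

Remove $x_{2p-1}$ from this chain, form the alternating tensor of each chain, and let $\omega_1$ be the tensor product of the results. It has $n-3$ factors and $P^1\omega_1=0$. The class $\bar\omega_1$ is a unit times the product of these $n-3$ generators. By (\ref{coh}),
$$\tau=ty^{p-1}x_{2p-1}\bar\omega_1$$
is a nonzero class of top degree. If $b=n-3$, then (\ref{Pv}) and (\ref{zero}) give $P^1\lan tv,\omega_1\ran=-\tau$, a contradiction.

Let $m\geq 3$ and $b=n-2$. Obtain $\omega_2$ from $\omega_1$ by replacing $x_{3p-2}$ with $x_{2p-1}$. Then $P^1\omega_2=-2\omega_1$. Also $P^1(y^{p-1}v)=0$, since $y^{2p-2}=0$. Therefore
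$$P^1\Big(\lan v,t\otimes\omega_1\ran-\tfrac12\lan y^{p-1}v,t\otimes\omega_2\ran\Big)=-\lan y^{p-1}x_{2p-1},t\otimes\omega_1\ran=\pm\tau,$$
which is again a contradiction. $\Box$

\section{An equivariant map to $S^{4p-1}$}

We need three standard facts.

(A) If $r>n$ is a prime, there is a self-map of $BG$ which extends, up to homotopy, the map induced by the $r$-th power on a maximal torus (\cite{Su} Ch.\ 5; see also \cite{JMO}).

(B) The map $S^{2k-1}\ra\Omega^\infty\Sigma^\infty S^{2k-1}$ is $(2pk-3)$-connected after localization at $p$ (\cite{To} Ch.\ XIII).

(C) Let $\ell$ be the Adams summand of $p$-local connective $K$-theory, a complex oriented ring spectrum. The image-of-$J$ spectrum lies in a fiber sequence $\Sigma^{2p-3}\ell\ra J\ra\ell$. The unit of $\ell$ lifts to a map from the $p$-local sphere spectrum to $J$, and this map is $(2p(p-1)-2)$-connected (cf.\ \cite{To} Ch.\ XIII, \cite{Ra} Ch.\ 1 and 5).

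\begin{Pro}
If $m\geq 3$ and $m(m+1)\leq 2p$, there is a $\Z_p$-map $SU(mp)\ra S^{4p-1}$.
\end{Pro}

Proof. Let $\eta$ be the line bundle $G\times_\G\C$ over $X$. The columns of a matrix trivialize $n\eta$. We want a section of the sphere bundle of $2p\,\eta$. It is enough to find a section of its fiberwise $p$-localization $\mathcal S$. Indeed $\mathcal S$ can be built as a telescope of maps $h_c$ with $c\equiv 1\pmod p$, and a section over the compact space $X$ lies in a finite part of the telescope. Put
$$d_0=\sum_{a=1}^m\big(2a(p-1)+1\big)=(p-1)m(m+1)+m.$$
Then $4p\leq d_0\leq 2p(p-1)+m$.

STEP 1. \textit{$\mathcal S$ has a section over the $d_0$-skeleton.}

Let $e$ be the Euler class of $p\eta$ in twisted stable cohomotopy. Under the Thom isomorphism, its image in $\ell$-theory is $z^p$, where $z=c_1^\ell(\eta)$. We have $\binom npz^p=c_p^\ell(n\eta)=0$, and $\binom np$ is prime to $p$. So the image of $e$ in $\ell$-theory is zero.

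By (C), the image of $e$ in $J$-theory is $i_*w$ for a twisted $\ell$-cohomology class $w$, where $i:\Sigma^{2p-3}\ell\ra J$. The Euler class of $2p\,\eta$ in $J$-theory is then
$$e\cdot i_*w=i_*(e\cdot w)=0.$$

For a fiber $V$ of $2p\,\eta$, each unit vector determines a path from $0$ to $\infty$ in $S^V$. So $\mathcal S$ maps to the bundle whose fiber is the space of paths between the images of these two points in $\Omega^\infty(J\wedge S^V)$. The vanishing of the Euler class means that this bundle has a section. By (B) and (C), the map of fibers is $(2p^2+2p-3)$-connected. Since $d_0\leq 2p^2+2p-3$, the section lifts over the $d_0$-skeleton.

STEP 2. \textit{There is a map $E:X\ra X$ which is the identity on $\pi_1(X)$ and is nilpotent on $H^a(X)$ for $a>d_0$.}

Choose a prime $r>n$ which is a primitive root modulo $p$. The map in (A) induces a based self-map $\psi$ of the homotopy fiber $X$ of $\nu$. It acts as $r$ on $\pi_1(X)$, and its lift to $G$ acts as $r^i$ on the primitive generator of $H^{2i-1}(G)$. Choose positive integers $b_a\equiv-r^{-a}\pmod p$. Using the group structure of $X$, put
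$$E(x)=\prod_{a=0}^{p-2}\big(\psi^a(x)\big)^{b_a},$$
where $\psi^a$ is the $a$-th iterate. The lift of $E$ multiplies the generator of degree $2i-1$ by $-\sum_ar^{a(i-1)}$. In $\F_p$ this is $1$ if $i\equiv 1\pmod{p-1}$, and $0$ otherwise. The same computation with $i=1$ shows that $E$ is the identity on $\pi_1(X)$.

So on the $E_\infty$-term of the spectral sequence which gave (\ref{coh}), $E$ kills every monomial containing an $x_i$ with $i\not\equiv 1\pmod{p-1}$. The remaining monomials have degree at most $d_0$. This proves Step 2.

STEP 3. Suppose $\mathcal S$ has a section over the $a$-skeleton, $a\geq d_0$. Its obstruction class lies in $H^{a+1}(X;\pi_a(S^{4p-1})_{(p)})$. The coefficient group is a finite $p$-group, so by Step 2 an iterate of $E$ kills the class. We may take $E$ cellular, and $E^*\eta\cong\eta$. Pulling the section back by that iterate, we get a section with zero obstruction class. Hence there is a section over the $(a+1)$-skeleton, and by induction over $X$. $\Box$

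\section{Computation of the category}

\begin{Thm}
Let $p$ be an odd prime. Then $\cat\big(SU(2p)/\Z_p\big)=6p-5$. If $m\geq 3$ and $m(m+1)\leq 2p$, then $\cat\big(SU(mp)/\Z_p\big)=mp+4p-4$.
\end{Thm}

Proof. The lower bounds are Theorem 5.1. For $n=2p$ we have $\delta(n,\Z_p)=1$, and the second part of Theorem 4.2 gives the upper bound $3n-5$. For $m\geq 3$, Proposition 6.1 allows us to take $k=2p$ in Theorem 4.1. Since $(2p-1)\bmod(p-1)=1$, we may take $j=1$, which gives $n+4p-4$. $\Box$

\begin{Cor}
(a) If $p<q<2p-1$ are primes and $n=pq$, then $\cat PU(n)\leq 3(n-1)-(q-p)$. In particular
$$\limsup_{n\ra\infty}\frac{3(n-1)-\cat PU(n)}{\sqrt n}\geq\frac1{\sqrt2}.$$

(b) For every integer $c\geq 1$, the set of $n$ with $\cat PU(n)\leq 3(n-1)-c$ has positive lower density.

(c) If $n=2p$ with $p$ an odd prime, then $3n-5\leq\cat PU(n)\leq 3n-3$.
\end{Cor}

Proof. (a) We have $(n-1)\bmod(q-1)=p-1$ and $(n-1)\bmod(p-1)=q-p<p-1$. So $\delta(n,\Z_n)=q-p$, and Theorem 4.2 applies. By the prime number theorem we can take $q=(2-o(1))p$ as $p\ra\infty$.

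(b) Fix an integer $P>c$, and consider the integers $1<n\leq x$ with no prime factor at most $P$. Their number is asymptotic to $x\prod_{p\leq P}(1-1/p)$. If such an $n$ has $\delta(n,\Z_n)<c$, then $n=mp$ with $p>P$ prime and $(m-1)\bmod(p-1)<c$. If $m<p$, then $m\leq c$, so $m=1$ and $n$ is prime; this happens for $o(x)$ values of $n$. The number of cases with $m\geq p$ is at most
$$\sum_{p>P}\frac{cx}{p(p-1)}\leq\frac{cx}P.$$
By Mertens' theorem, $\prod_{p\leq P}(1-1/p)>c/P$ when $P$ is large.

(c) The category of a connected covering space is at most that of the base \cite{CLOT}. Now use Theorem 7.1 and (\ref{imn}). $\Box$
\medskip

These results are listed in Table 7.1. The first row is due to \cite{IMN}. In the other rows $p$ and $q$ are odd primes.

\begin{center}
\textbf{Table 7.1}\\[1mm]
\textit{The Lusternik--Schnirelmann category of $SU(n)/\G$}\\[2mm]
\renewcommand{\arraystretch}{1.35}
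\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\G$ & lower bound & upper bound\\\hline
prime power & any $\G\neq\{1\}$ & \multicolumn{2}{c|}{$3n-3$}\\\hline
$2p$ & $\Z_p$ & \multicolumn{2}{c|}{$3n-5$}\\\hline
$mp$\ \ ($m\geq 3$, $m(m+1)\leq 2p$) & $\Z_p$ & \multicolumn{2}{c|}{$n+4p-4$}\\\hline
$mp$\ \ ($3\leq m<p$) & $\Z_p$ & $n+4p-4$ & $3n-2-m$\\\hline
$2p$ & $\Z_n$ & $3n-5$ & $3n-3$\\\hline
$pq$\ \ ($p<q<2p-1$) & $\Z_n$ & $n+4q-4$ & $3n-3-(q-p)$\\\hline
\end{tabular}
\end{center}

REMARK 7.1. For example, $\cat(SU(6)/\Z_3)=13$ and $\cat(SU(21)/\Z_7)=45$, where (\ref{imn}) gives $15$ and $60$. The category weight argument of \cite{IMN}, applied to (\ref{coh}), gives the lower bound $n+2p-3$. So in Theorem 7.1 neither of the earlier bounds is attained. Letting $m$ grow, we see that $\cat(SU(n)/\G)/n$ can be arbitrarily close to $1$ with $\G\neq\{1\}$.
\medskip

REMARK 7.2. Theorem 4.2 gives no improvement when $\delta(n,\G)=0$, which is always the case if $|\G|$ is even. We do not know whether equality in (\ref{imn}) forces $n$ to be a prime power. The first undecided case is $PU(6)$, whose category is $13$, $14$ or $15$.

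\end{document}
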